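# A characterization of superoscillations with a sharp cost law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a rate of superoscillation for any real or complex bandlimited function on any bounded interval. It recognizes the standard examples and avoids false positives that we exhibit for the criteria of Li, Polo-Gómez and Martín-Martínez. We then bound the cost of a superoscillation in terms of this rate. If a function oscillates $a$ times faster than its bandlimit for $m+1$ periods, however irregularly, its weakest cycle has relative amplitude at most $C\tan^{2m}(\pi/4a)$. We find the corresponding bounds for the whole envelope and for the energy yield. All are attained up to absolute constants, for every $a>1$ and every integer $m\ge2$.

## I. Introduction

A function with a bounded Fourier spectrum can outpace all of its Fourier components over a finite stretch [1, 2]. These superoscillations appear in quantum measurement, signal processing and subwavelength imaging [3]. To use them, one needs to decide whether a given function superoscillates in a given interval, and to know how much amplitude and energy this requires.

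The first question has been approached through superoscillating sequences [4] and the local wavenumber [2, 5]. Li, Polo-Gómez and Martín-Martínez [6] showed that both miss simple examples. They proposed a definition for real functions based on local sine and cosine spectra, and supported it with case studies. More recently, Marrucci [7] gave a definition that allows unbounded spectra but, as he notes, does not detect real standing waves.

The second question has mostly been studied for particular constructions. The energy needed to interpolate prescribed values grows exponentially with their number and polynomially with their rate [8, 9]. Products of bandlimited functions behave similarly [10], and the yield of interpolating signals has been optimized numerically [11]. The closest sharp results belong to sampling theory. Building on Slepian [12] and Landau [13], Huang and Zhang [14] found the optimal error for recovering a unit-energy function of bandlimit $\delta<\pi$ from consecutive integer samples. It is of order $n^{-1/2}\tan^{2n+1/2}(\delta/4)$ in the central gap of $2n$ samples, and of order $\sqrt\delta\,\sin^n(\delta/2)$ one step beyond $n$ samples.

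Here, we treat the two questions together. We give a definition that applies directly to every bounded interval, and we determine the best performance of *any* function that satisfies it. The two exponential bases of [12–14] reappear, with $\delta=\pi/a$. Our bounds go further in that they need no sampling lattice, are sharp in every cycle of the interval, and determine the optimal dynamic range and energy yield.

Sec. II examines the earlier definitions. Sec. III introduces ours, and Sec. IV states the cost laws. Sec. V works through examples, and Sec. VI concludes. The appendices prove the results of Sec. IV.

## II. The challenge of quantifying superoscillations

Let $B_\Omega$ be the space of bounded functions with Fourier spectrum in $[-\Omega,\Omega]$. These are exactly the entire functions of exponential type at most $\Omega$ that are bounded on $\mathbb R$, and they satisfy [15]

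$$|f(x+iy)|\le e^{\Omega|y|}\|f\|_\infty,\qquad \|f'\|_\infty\le\Omega\|f\|_\infty. \tag{1}$$

A superoscillating sequence consists of functions in $B_\Omega$ that converge uniformly on an interval to a plane wave outside the band. This notion does not classify a single function. The local wavenumber $k(x)=\operatorname{Im}(f'/f)$ does, but it vanishes when $f$ is real.

The proposal of [6] works as follows. If $f$ is real and equals $c$ at both ends of $[b_1,b_2]$, expand $f-c$ in a sine series there. Let $Q_{\sin}$ be the $L^2$ norm of the modes with wavenumber above $\Omega$, divided by the norm of the whole series. If $f'$ vanishes at both ends, define $Q_{\cos}$ in the same way from the cosine series without its constant term. An interval passes if $Q>1/2$. A general interval passes if it is nested between two intervals that pass the same test.

One difficulty appears on short intervals. Take $\cos x$ on $[-b,b]$, with $0<b<\pi/2$ and $c=\cos b$. Every sine mode has wavenumber at least $\pi/2b>1$, so a pure tone receives the maximal score $Q_{\sin}=1$. Similarly, let $\operatorname{sinc}x=\sin x/x$. The function $\operatorname{sinc}^2x$ has $\Omega=2$ and consecutive extrema at $\pi$ and $\xi_1<3\pi/2$, so $Q_{\cos}=1$ between them.

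A second difficulty appears on long intervals, even for $c=0$. Changing the threshold or the cutoff does not remove it.

**Proposition 1.**

*(a) The function $\operatorname{sinc}x$ has $Q_{\sin}>0.64$ on $[\pi,(K+1)\pi]$ for all large integers $K$, although its zeros there are exactly those of $\sin x$.*

*(b) Replace the cutoff in $Q_{\sin}$ by any $\Omega'\ge\Omega$, and fix $q<1$. There is a real $f\in B_\Omega$ with $Q_{\sin}>q$ on $[0,K\pi/\Omega]$ for all large $K$, although beyond a fixed point its zeros are exactly those of $\sin\Omega x$.*

*Proof.* (a) Put $y=x-\pi$, $L=K\pi$ and $A(y)=1/(\pi+y)$, so that the function is $-A\sin y$. Let $A_j=\sqrt{2/L}\int_0^LA\cos(jy/K)\,dy$. The out-of-band orthonormal sine coefficients of $A\sin y$ are $(A_j-A_{2K+j})/2$ for $j\ge1$. Parseval's identity for $A$ and $A'$ on $[0,L]$ gives

$$\sum_{j\ge1}A_j^2\to\frac1\pi,\qquad \sum_{j>2K}A_j^2\le\frac14\|A'\|^2\le\frac1{12\pi^3}.$$

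Also $\int_0^LA^2\cos2y\,dy=\frac14\int_0^L(A^2)''(1-\cos2y)\,dy\ge0$, so $\|A\sin y\|^2\le1/2\pi$. By the triangle inequality,

$$\liminf_{K\to\infty}Q_{\sin}\ge\frac1{\sqrt2}\Big(1-\frac1{\sqrt{12}\,\pi}\Big)>0.64 .$$

(b) The functions $\operatorname{sinc}(\Omega x-n\pi)$ with $n\ne0$ span a dense subspace of $L^2(0,\infty)$. Indeed, by the sampling theorem, a function orthogonal to all of them has a Fourier transform that is constant on $[-\Omega,\Omega]$. That transform lies in a Hardy space of a half-plane. By boundary uniqueness it is constant everywhere, and hence zero.

Choose a smooth real $w$ supported in $(0,1)$ with $\|w'\|=1$ and $\|w\|\le\epsilon/\Omega'$. Let $f$ be a finite real combination of the functions above, within $\epsilon$ of $w'$ in $L^2(0,\infty)$. Then $f(0)=0$, and $f$ is $\sin\Omega x$ times a rational function, which gives the claim about its zeros.

On $[0,L]$ with $L\ge1$, integration by parts shows that the sine modes of $w'$ up to $\Omega'$ have norm at most $\Omega'\|w\|\le\epsilon$. Those of $f$ therefore have norm at most $2\epsilon$, out of a total of at least $1-\epsilon$. Taking $\epsilon$ small finishes the proof. ∎

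Because $Q$ is weighted by energy, a small part of an interval can decide the verdict for all of it. A passing score then implies no cost that grows with the length of the interval. This suggests asking that every cycle in the interval be fast.

## III. Identifying superoscillations in an arbitrary interval

Closely spaced zeros are a familiar sign of superoscillation and a standard way to produce it [10, 16]. We turn this idea into a measure by timing the slowest full cycle.

Let $f\not\equiv0$ be real and bandlimited, and let $I=[b_1,b_2]$. List the zeros of $f$ in $I$ as $x_1\le\dots\le x_n$, writing a zero once if $f$ changes sign there and twice otherwise. Set $x_0=b_1$ and $x_{n+1}=b_2$, so that unfinished cycles at the ends also count. The *rate* of $f$ in $I$ is

$$\kappa(f,I)=\frac{2\pi}{\max_{0\le j<n}(x_{j+2}-x_j)}\quad\text{if }n\ge3, \tag{2}$$

and $\kappa(f,I)=0$ otherwise. For complex $f$, the rate is the infimum of the rates of those quadratures $\operatorname{Re}(e^{-i\theta}f)$ that are not identically zero.

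**Criterion 1** (Crossing criterion for $y=c$). *A nonconstant $f\in B_\Omega$ satisfies this criterion in $I$ if $\kappa(f-c,I)>\Omega$.*

Following [6], we use extrema when no reference line is given.

**Criterion 2** (Turning criterion). *A nonconstant $f\in B_\Omega$ satisfies this criterion in $I$ if $\kappa(f',I)>\Omega$.*

**Definition.** *A function superoscillates about $y=c$ in $I$ if it satisfies Criterion 1, and superoscillates in $I$ if it satisfies Criterion 2. In each case, the ratio $\kappa/\Omega$ is its degree of superoscillation.*

The rate is exact for pure tones and passes to subintervals. It also recognizes the two older notions of superoscillation whenever they persist long enough.

**Proposition 2.**

*(a) If $f=A\cos(kx+\phi)+B$ is real, with $A,k>0$, then $\kappa(f-c,I)$ and $\kappa(f',I)$ belong to $\{0,k\}$ for all real $c$ and all $I$.*

*(b) If $J\subseteq I$ and $\kappa(f,J)>0$, then $\kappa(f,J)\ge\kappa(f,I)$.*

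*(c) Suppose $f$ has no zeros in $I$, and its phase changes by more than $3\pi$ across $I$ and by more than $2\pi$ across every subinterval of length $\lambda$. Then $\kappa(f,I)\ge2\pi/\lambda$.*

*Proof.* In (a), three consecutive listed zeros span exactly $2\pi/k$, and the end spans are no longer. In (b), every span $[x_j,x_{j+2}]$ for $J$ lies inside one for $I$. In (c), each quadrature changes sign at least three times in $I$, and at least twice inside every subinterval of length $\lambda$. The open interval $(x_j,x_{j+2})$ contains at most one sign change, so it is shorter than $\lambda$. ∎

In particular, $\kappa(f,I)\ge\min_I|k(x)|$ whenever $f$ has no zeros in $I$ and its phase changes by more than $3\pi$. Likewise, if $f_n\to e^{ikx}$ uniformly on $I$ and $|k||I|>3\pi$, then $\liminf\kappa(f_n,I)\ge|k|$.

## IV. The cost of superoscillations

Suppose that $\kappa(f,I)\ge a\Omega$ with $a>1$. Other reference lines and the turning criterion are covered by applying what follows to $f-c$ or $f'$.

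Take the period $2\pi/(a\Omega)$ as the unit of length, and write

$$I=[-\ell-\tfrac12,\ \ell+\tfrac12],\qquad \ell=\frac m2,\qquad m\ge2 .$$

Thus $I$ is $m+1$ periods long, where $m$ need not be an integer. Set

$$\alpha=\frac\pi{2a},\quad s=\sin\alpha,\quad\gamma=\cos\alpha,\quad R=\frac\ell s,\quad\mu=m\gamma^2 .$$

In these units $\Omega=4\alpha$. The letter $C$ denotes positive absolute constants, and $X\asymp Y$ means $Y/C\le X\le CY$.

For $x,t\in(-R,R)$, define

$$G(x,t)=\log\frac{R^2-xt+\sqrt{(R^2-x^2)(R^2-t^2)}}{R\,|x-t|}, \tag{3}$$

$$U(x)=-2(\ell-x)\,G(x,\ell)-2(\ell+x)\,G(x,-\ell). \tag{4}$$

Extend $U$ by continuity at $\pm\ell$ and by zero for $|x|\ge R$. It is even, increases on $[0,R]$, and satisfies

$$e^{U(0)}=\tan^{2m}(\alpha/2),\qquad e^{U(\ell)}=s^{2m}. \tag{5}$$

**Theorem 1** (Optimal envelope). *Every $f\in B_\Omega$ with $\kappa(f,I)\ge a\Omega$ satisfies*

$$|f(x)|\le C\,e^{U(x)}\,\|f\|_\infty\qquad(x\in I). \tag{6}$$

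*If $m$ is an integer, there is a real $F\in B_\Omega$ with $\kappa(F,I)\ge a\Omega$ and $\|F\|_\infty\le C$ such that*

$$|F(x)|\ge e^{U(x)}\quad\text{for }x=-\ell,-\ell+1,\dots,\ell\ \text{ and for }\ell\le|x|\le R. \tag{7}$$

A single function therefore reaches the envelope in every cycle at once.

We next consider three figures of merit: the amplitude of the weakest cycle, the peak amplitude and, for $f\in L^2$, the energy yield [11]. They are

$$A_{\min}=\min_{J\subset I,\,|J|=1}\frac{\max_J|f|}{\|f\|_\infty},\qquad A_{\max}=\frac{\max_I|f|}{\|f\|_\infty},\qquad Y=\frac{\int_I|f|^2}{\int_{\mathbb R}|f|^2},$$

where $J$ ranges over closed intervals.

**Theorem 2** (Cost laws). *For all $a>1$ and all integers $m\ge2$, the suprema over $f\in B_\Omega$ with $\kappa(f,I)\ge a\Omega$ are*

$$\sup A_{\min}\asymp\tan^{2m}\frac{\pi}{4a}, \tag{8}$$

$$\sup A_{\max}\asymp(1+\mu)\,\sin^{2m}\frac\pi{2a}, \tag{9}$$

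$$\sup Y\asymp\frac{1+\mu}{\log(2+\mu)}\,\sin^{4m+1}\frac\pi{2a}, \tag{10}$$

*where $\mu=m\cos^2(\pi/2a)$. The upper bounds hold for all real $m\ge2$.*

For example, at twice the bandlimit the best yield is of order $m\,4^{-m}/\log m$. The weakest cycle is at best of order $(\sqrt2-1)^{2m}$, so each extra cycle asymptotically costs about 15.3 dB of dynamic range. For large $a$, the laws are polynomial in $a$ and exponential in $m$, in agreement with [8–10].

The amplitude exponents are also exact for the local wavenumber definition.

**Corollary.** *Fix $a>1$. Among the $f\in B_\Omega$ with no zeros in $I$ and $k(x)\ge a\Omega$ throughout $I$, as $m\to\infty$,*

$$\sup A_{\min}=\Big(\tan\frac\pi{4a}\Big)^{2m+o(m)},\qquad\sup A_{\max}=\Big(\sin\frac\pi{2a}\Big)^{2m+o(m)} .$$

## V. Examples

We now return to the original units and apply the definition to the test functions of [6].

### A. Crossing criterion

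Throughout this subsection $c=0$. The classic function $g(x,a,N)=[\cos(x/N)+ia\sin(x/N)]^N$, with $a>1$, has $\Omega=1$. For $|x|<N\pi/2$ its phase is $N\arctan[a\tan(x/N)]$, so

$$k(x)=\frac{a}{1+(a^2-1)\sin^2(x/N)} .$$

This exceeds $1$ for $|x|<X=N\arctan a^{-1/2}$. Across that range the phase changes by $2N\arctan\sqrt a$, which is more than $3\pi$ when $N\ge6$. By Proposition 2, $g$ and its real and imaginary parts superoscillate in $[-b,b]$ for all $b<X$ close enough to $X$.

Theorem 2 shows how inefficient this example is. The function $g(x,3,N)$ has $k\ge2$ for $|x|\le N\arcsin\frac14$, and its weakest cycle there has relative amplitude of order $3^{-N}$. The optimum (8) for degree $2$ on the same interval is of order $\beta^{-N}$, with $\beta\approx1.33$.

Next, $\operatorname{Im}[g(x,2,20)+g(x,3,20)]$ is odd and has positive slope at $0$. At $x=1.7$ the two phases are about $3.38$ and $5.01$. Both lie in $(\pi,2\pi)$, so the function is negative there. It therefore has a zero $b\in(0,1.7)$, and $\kappa\ge\pi/b>1.8$ on $[-b,b]$.

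Berry's example [2], with the parameters used in [6], has $\Omega=1$ and reads

$$\frac{\operatorname{erf}z_++\operatorname{erf}z_-}{2\sqrt w}\,e^{ix+ix/(2w)},\qquad w=1+0.04ix,\quad z_\pm=\frac{2w\pm i}{0.2\sqrt{2w}} .$$

On $[-4,4]$ we have $\operatorname{Re}z_\pm>0$ and $\operatorname{Re}z_\pm^2\ge37.5$, so $|1-\operatorname{erf}z_\pm|\le e^{-\operatorname{Re}z_\pm^2}<10^{-16}$. Up to an error below $10^{-15}$, the phase is therefore

$$x+\frac{x}{2(1+0.0016x^2)}-\frac12\arctan(0.04x).$$

The slope of this expression exceeds $1.44$ on $[-4,4]$. Proposition 2 gives $\kappa>1.4$ for the function and for its real and imaginary parts.

The function $(x^3-x)\operatorname{sinc}^4(x/4)$ of [17] has $\Omega=1$ and $\kappa=\pi$ on $[-1,1]$. Finally, $\cos x\cos2x$ has $\Omega=3$ and $\kappa=4$ on $[\pi/4,3\pi/4]$. This is exactly the frequency matched to it graphically in [6].

### B. Turning criterion

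The function $(\cos x-\frac12)^2$ has $\Omega=2$ and extrema at $0$ and $\pm\pi/3$. Its derivative has $\kappa=3$ on $[-\pi/3,\pi/3]$, again the frequency matched to it in [6].

The non-superoscillating examples of [6] fail the turning criterion, and the crossing criterion for $y=0$, on *every* interval. For $\cos^2x$ this is Proposition 2(a).

The positive extrema of $\operatorname{sinc}x$ satisfy $\xi_n=n\pi+\arctan\xi_n$, so consecutive extrema are more than $\pi$ apart. Its zeros are at least $\pi$ apart. Both rates are thus at most $\Omega=1$.

For $\operatorname{sinc}^2x$, the extrema are $0$, $\pm n\pi$ and $\pm\xi_n$, and each zero is listed twice. Three consecutive entries of either list span at least $\pi$, so both rates are at most $\Omega=2$.

## VI. Conclusion and outlook

The rate of the slowest full cycle gives a definition of superoscillation for real and complex functions on arbitrary bounded intervals. It classifies the test functions of [6] as intended and avoids the false positives of Sec. II. Together with the length of the interval, it fixes the optimal envelope, dynamic range and yield up to absolute constants.

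We have not determined the best values of those constants. Our definition also requires a full cycle, where [6] accepts half of one. The amplitude bounds apply along any segment of a multidimensional bandlimited field, but yields over higher-dimensional regions are not treated here. Neither are the unbounded spectra considered in [7].

## Appendix A: Proof of Theorem 1

We use two classical tools. The upper bound rests on potential theory in a slit plane; see [18] for related methods applied to zeros of functions of exponential type. The lower bound replaces each unit of a continuous measure by a point at its centre of mass, as in [19, 20].

### 1. The envelope as a potential

Let $D=\mathbb C\setminus\{u\in\mathbb R:|u|\ge R\}$. The map $\zeta\mapsto2R\zeta/(1+\zeta^2)$ takes the unit disc conformally onto $D$. It shows that the Green function $G(z,t)$ of $D$ is given by (3) at real points. We set $G=0$ on the slits. Differentiation gives

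$$\partial_tG(x,t)=\frac{\sqrt{R^2-x^2}}{(x-t)\sqrt{R^2-t^2}}, \tag{A1}$$

so $G(x,t)$ decreases as $t$ moves away from $x$. Comparison with the plane slit only along $[R,\infty)$ gives

$$G(x,t)\le\log\frac{(\sqrt{R-x}+\sqrt{R-t})^2}{|x-t|}\le\log\Big(2+\frac{4(R-t)}{|x-t|}\Big). \tag{A2}$$

The principal root $W(z)=\sqrt{R^2-z^2}$ is analytic in $D$. It satisfies $\operatorname{Re}W\ge|\operatorname{Im}z|$, and $\operatorname{Re}W=0$ on the slits. Put

$$U(z)=\Omega\operatorname{Re}W(z)-2\int_{-\ell}^{\ell}G(z,t)\,dt. \tag{A3}$$

This agrees with (4) on the real line. To see it, integrate by parts using (A1) and the identity $2\int_{-\ell}^\ell(R^2-t^2)^{-1/2}dt=4\alpha=\Omega$.

When (4) is differentiated, the terms containing $\partial_xG$ cancel. For $0\le x<R$ with $x\ne\ell$, this leaves

$$U'(x)=2G(x,\ell)-2G(x,-\ell)=2\log\frac{\big(\gamma x+\sqrt{\ell^2-s^2x^2}\big)^2}{|\ell^2-x^2|}\ge0. \tag{A4}$$

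Since $U(R)=0$, we have $U\le0$ on $\mathbb R$. For $0\le x<\ell$, Eq. (A4) becomes

$$U'(x)=4\operatorname{arsinh}\frac{\gamma x}{\sqrt{\ell^2-x^2}}. \tag{A5}$$

**Lemma.** *Let $\sigma$ be a concave probability density on an interval $K$ of length $d$, with mean $t$. Define*

$$e_K(z)=\log|z-t|-\int_K\log|z-u|\,\sigma(u)\,du .$$

*Then $e_K(z)\le4$ and $|e_K(z)|\le d^2/[8\operatorname{dist}(z,K)^2]$. Moreover, $e_K(x)\ge0$ for real $x$ outside the interior of $K$.*

*Proof.* Concavity gives $\sigma\le2/d$. Since $|z-t|\le|z-u|+d$,

$$e_K(z)\le\frac4d\int_0^{d/2}\log(1+d/r)\,dr<4 .$$

The second bound is Taylor's formula about $t$: the linear term averages to zero, and the variance is at most $d^2/4$. The last claim follows from the concavity of $u\mapsto\log|x-u|$ on $K$. ∎

In particular, $\sum_Ke_K\le C$ for any family of adjacent cells $K$ of equal length with uniform densities.

### 2. The upper bound

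Fix $x\in I$. We may assume $f(x)\ne0$ and $|x|<R$, since (6) is otherwise trivial. Passing to the quadrature with $\theta=\arg f(x)$, we may also assume that $f$ is real.

Let $\varphi$ map the unit disc conformally onto $D$, with $\varphi(0)=x$. By (1), $(fe^{-\Omega W})\circ\varphi$ is bounded, and its boundary modulus is $|f\circ\varphi|$. Jensen's inequality for bounded analytic functions gives

$$\log|f(x)|\le\Omega W(x)-\sum_{j=1}^nG(x,x_j)+\langle\log|f\circ\varphi|\rangle, \tag{A6}$$

where $\langle\cdot\rangle$ is the mean over the unit circle.

Split $x_1,\dots,x_n$ into the entries of odd and of even index, and let $Z$ be either family. By (2), $Z$ cuts $I$ into pieces of length at most $1$. We claim that

$$\sum_{z\in Z}G(x,z)\ge\int_{-\ell}^\ell G(x,t)\,dt-C. \tag{A7}$$

Let $z_0$ be a point of $Z$ nearest to $x$. By symmetry, assume $z_0<x$. Let $\Lambda$ consist of the points of $z_0+\mathbb Z$ interior to $I$. Induction on $k\ge1$ shows two things:

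- If $z_0-k\in\Lambda$, the $k$th predecessor of $z_0$ in $Z$ exists and lies in $[z_0-k,z_0)$.
- If $z_0+k\in\Lambda$, the $k$th successor of $z_0$ in $Z$ exists and lies in $(x,z_0+k]$.

Each $y\in\Lambda$ is thus matched to a distinct point of $Z$ between $x$ and $y$. By (A1), $\sum_ZG(x,z)\ge\sum_\Lambda G(x,y)$.

The unit cells centred on $\Lambda$ cover $[-\ell,\ell]$. By (3), $G(x,t)+\log|x-t|$ is the logarithm of a positive concave function of $t$, so it is concave on $[-R,R]$. For a cell $K\subset[-R,R]$ with centre $y$, it follows that

$$G(x,y)\ge\int_KG(x,t)\,dt-e_K(x).$$

The errors $e_K(x)$ sum to at most $C$. At most two other cells meet $(-R,R)$, and each has $\int_KG\le C$ by (A2) or its mirror image. This proves (A7).

Adding (A7) for the two families and using (A3) and (A6), we obtain

$$\log|f(x)|\le U(x)+C+\langle\log|f\circ\varphi|\rangle. \tag{A8}$$

The mean is at most $\log\|f\|_\infty$, which proves (6).

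We will also need an energy version. The rational function $\varphi'$ has no zeros or poles in the open disc. Hence $\langle\log|\varphi'|\rangle=\log\rho(x)$, where $\rho(x)=|\varphi'(0)|=2(R^2-x^2)/R$. The circle covers each slit twice, so $\langle|f\circ\varphi|^2|\varphi'|\rangle\le\|f\|_2^2/\pi$. The arithmetic–geometric mean inequality then turns (A8) into

$$|f(x)|^2\le\frac{C\,e^{2U(x)}}{\rho(x)}\,\|f\|_2^2\qquad(x\in I,\ |x|<R). \tag{A9}$$

### 3. The extremal function

Let $m$ be an integer. The function $U$ is continuous on $\mathbb C$ and harmonic off $[-\ell,\ell]$ and the slits. The measure $\Delta U/2\pi$ has density $2$ on $[-\ell,\ell]$. On the right slit it has density $\sigma(u)=\pi^{-1}\partial_yU(u+i0)$, and the left slit is its mirror image. There are no point masses at $\pm R$, since $U$ is bounded near them.

For $u>R$,

$$\partial_y\operatorname{Re}W=\frac u{\sqrt{u^2-R^2}},\qquad\partial_yG(u+i0,t)=\frac{\sqrt{R^2-t^2}}{(u-t)\sqrt{u^2-R^2}} .$$

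Inserting the integral for $\Omega$ and symmetrizing in $t$ gives

$$\sigma(u)=\frac2\pi\int_{-\ell}^\ell\frac{u\sqrt{u^2-R^2}\;dt}{(u^2-t^2)\sqrt{R^2-t^2}}=\frac4\pi\arctan\Big(\frac s\gamma\sqrt{1-\frac{R^2}{u^2}}\Big). \tag{A10}$$

This density is concave and increases from $0$ to $\Omega/\pi$.

Define $p(v)$ by $\int_R^{R+p(v)}\sigma=v$. For $k\ge1$, let $K_k=[R+p(k-1),R+p(k)]$. This cell has mass $1$. Call its length $d_k$ and its centre of mass $t_k$.

The $d_k$ decrease, so $d_k\le p(k)/k$. Concavity of $\sigma$ gives $v\ge\frac12p(v)\,\sigma(R+p(v))$, that is, $vp'/p\ge\frac12$. Therefore

$$p(w)\ge\sqrt{w/v}\;p(v)\qquad(w\ge v>0). \tag{A11}$$

Since $t_k=R+\int_{k-1}^kp(v)\,dv$ and $p'\ge\pi/\Omega$, we also have

$$t_{k+1}-t_k\ge\pi/\Omega. \tag{A12}$$

We claim that $\sum_ke_{K_k}(z)\le C$ on $\mathbb C$. Let $\operatorname{Re}z\in K_j$, with $j=0$ if $\operatorname{Re}z<R$. The cells with $|k-j|\le1$ contribute at most $12$. For $k\ge j+2$, we have $\operatorname{dist}(z,K_k)\ge(k-j-1)d_k$. For $k<J=j-1$, Eq. (A11) gives

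$$\operatorname{dist}(z,K_k)\ge p(J)-p(k)\ge d_k\sqrt k\,(\sqrt J-\sqrt k),$$

and hence

$$\frac{d_k^2}{\operatorname{dist}(z,K_k)^2}\le\frac{4J}{k(J-k)^2}=\frac4{k(J-k)}+\frac4{(J-k)^2}.$$

The sums over both ranges of $k$ are bounded by absolute constants, so the Lemma proves the claim.

Now divide $[-\ell,\ell]$ into $m$ unit cells $K$, and set

$$V=U+2\sum_Ke_K+\sum_{k\ge1}\big(e_{K_k}+e_{-K_k}\big).$$

By the Lemma, the tail of the series converges locally uniformly. The measure $\Delta V/2\pi$ consists of masses $2$ at the midpoints of the unit cells and masses $1$ at $\pm t_k$. Hence $V=\log|F|$ for an entire function $F$ with exactly those zeros. Since $V(\bar z)=V(z)$, we can take $F$ real on $\mathbb R$.

We have shown that $|F|\le Ce^U$. Since $U\le0$ on $\mathbb R$ and $U(z)\le\Omega(R+|z|)$, it follows that $F\in B_\Omega$ and $\|F\|_\infty\le C$. The double zeros cut $I$ into unit pieces, so $\kappa(F,I)\ge2\pi=a\Omega$. At the points listed in (7), every correction term in $V$ is nonnegative by the Lemma. This proves (7). ∎

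## Appendix B: Proof of Theorem 2

### 1. The weakest cycle

By (A5) and $\ell\ge1$, we have $U(\frac12)\le U(0)+C$. Applying (6) on $[-\frac12,\frac12]$ gives the upper bound in (8). Every unit subinterval of $I$ contains one of the points $-\ell,-\ell+1,\dots,\ell$, so (7) gives the lower bound.

### 2. The peak and the upper bound on the yield

Let $J_0=[\ell-1,\min(R,\ell+\frac12)]$. Along the way we will show that

$$\int_{J_0}F^2\ge\frac{s^{4m}(1+\mu)^2}{C\log(2+\mu)}. \tag{B1}$$

Suppose first that $R<\ell+1$. Then $s>m/(m+2)\ge\frac12$, so $s^{2m}\ge e^{-4}$ and $\mu<4$. The right sides of (9) and (10) are comparable to $1$, and the upper bounds are trivial. The inequality $|F(\ell)|\ge e^{-4}$ gives the lower bound in (9). Together with $\|F'\|_\infty\le C$, it also gives (B1).

Suppose now that $R\ge\ell+1$, so that $\mu\ge3/2$. For $x=\ell+r$ with $0<r\le\frac12$, we have $\sqrt{\ell^2-s^2x^2}\le\gamma x$ and $\ell/2\le x^2/(x+\ell)\le\ell$. The fraction in (A4) therefore lies between $\mu/(4r)$ and $2\mu/r$. Integrating gives

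$$e^{U(\ell+r)}\asymp s^{2m}\mu^{2r}\qquad(0\le r\le\tfrac12). \tag{B2}$$

Taking $r=\frac12$ and using Theorem 1 proves (9). Squaring (B2) and integrating gives

$$\int_\ell^{\ell+1/2}e^{2U}\asymp\frac{s^{4m}\mu^2}{\log(2+\mu)}, \tag{B3}$$

which proves (B1) by (7).

For $0<r\le\ell$, Eq. (A5) gives

$$U(\ell)-U(\ell-r)\ge\frac r2\,U'\Big(\ell-\frac r2\Big)\ge2r\operatorname{arsinh}\sqrt{\frac\mu{8r}} .$$

The last expression is at least $\sqrt r/2$ when $r\ge1$. Hence $\int_0^\ell e^{2U}\le Cs^{4m}$, and $\int_Ie^{2U}$ is comparable to (B3). On $I$ we have $\rho(x)\ge(R^2-\ell^2)/R=\mu/(2s)$. Integrating (A9) now gives the upper bound in (10).

### 3. The lower bound on the yield

Let $M=\lceil1+\mu\rceil$, and define

$$f=FS,\qquad S(z)=\frac1M\sum_{k=1}^M\frac1{t_k-z}.$$

The poles of $S$ cancel against zeros of $F$, so $f\in B_\Omega\cap L^2$. The double zeros in $I$ remain, so $\kappa(f,I)\ge a\Omega$.

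By (A10), $\sigma(u)\ge s/\sqrt2$ for $u\ge R(1+\gamma^2)$. Also $R-\ell\le R\gamma^2=\mu/(2s)$. Therefore

$$t_M-\ell+1\le\frac\mu s+\frac{\sqrt2M}s+1\le\frac{CM}s .$$

It follows that $S\ge s/(CM)$ on $J_0$, and (B1) gives

$$\int_If^2\ge\frac{s^{4m+2}}{C\log(2+\mu)}. \tag{B4}$$

To bound the total energy, put $y=1/\Omega$. Plancherel's theorem gives $\|f\|_2\le e\,\|f(\cdot+iy)\|_2$, and (1) gives $|F(x+iy)|\le C$. Evaluating $\int|S(x+iy)|^2dx$ by residues and using (A12), we find

$$\|f\|_2^2\le\frac C{M^2}\sum_{j,k=1}^M\frac{4\pi y}{(t_j-t_k)^2+4y^2}\le\frac{C\Omega}M\le\frac{Cs}M .$$

Dividing (B4) by this bound completes the proof of (10). ∎

## Appendix C: Proof of the Corollary

The upper bounds follow from Proposition 2(c) and Theorem 2.

For the lower bounds, fix $a'>a$. Repeat the construction of Appendix A.3 for $a'$ and an integer $m'$, in the corresponding units. This time, split each unit cell of mass $2$ into two half-cells of mass $1$. The resulting $\tilde F$ still satisfies $\|\tilde F\|_\infty\le C$ and (7). It has simple zeros $y_j$ at spacing $\frac12$ in $[-m'/2,m'/2]$. For $h>0$, put

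$$f(z)=\tilde F(z)\prod_j\frac{z-y_j-ih}{z-y_j}.$$

On $[-m'/2,m'/2]$ this function has no zeros, and its local wavenumber is

$$k(x)=\sum_j\frac h{(x-y_j)^2+h^2}.$$

Over the full lattice, this Riemann sum tends uniformly to $2\pi$ as $h\to\infty$. The terms at distance more than $d\ge1$ from $x$ total $O(h/d)$. We can therefore choose $h$ and $d$, depending only on $a'/a$, so that $k(x)\ge2\pi a/a'=a\Omega$ for $|x|\le m'/2-d$. With $m'=\lceil(m+1)a'/a+2d\rceil$, this range contains $I$.

On the line $\operatorname{Im}z=-1$, the product is bounded by a constant depending only on $h$. By (1), so is $\|f\|_\infty$. On the real line, $|f|\ge|\tilde F|$. The ends of $I$ lie within $d+1$ of $\pm m'/2$, and by (A5) the envelope changes over such a distance by at most a fixed power of $m'$. Hence

$$A_{\min}\ge\Big(\tan\frac\pi{4a'}\Big)^{2m'+o(m)},\qquad A_{\max}\ge\Big(\sin\frac\pi{2a'}\Big)^{2m'+o(m)} .$$

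Letting $m\to\infty$ and then $a'\downarrow a$ proves the claim. ∎
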